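# The homeomorphism classification of quotient arc complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penner determined which quotient arc complexes of bordered surfaces are PL spheres. We classify all of these complexes up to homeomorphism and up to PL homeomorphism. We identify Penner's four exceptional manifolds as sphere bundles over $S^2$. We also compute, for every surface, a Betti number that vanishes exactly when the complex is a sphere.

## 1. Introduction

Let $F$ be a connected oriented surface of genus $g$ with $r\ge1$ boundary circles and $s$ punctures. Mark $\delta\ge r$ points on the boundary, at least one on each circle. The *type* of $F$ is $\tau=(g,r,s)$, and $F$ is *minimal* if $\delta=r$. Put
$$n=r+s,\qquad N=N(F)=6g-7+3r+2s+\delta .$$
We exclude the unpunctured monogon and bigon.

An *arc family* is an isotopy class of disjoint, essential, pairwise non-parallel arcs joining marked boundary points. Arc families form a simplicial complex. Its quotient by the pure mapping class group is the compact $N$-dimensional polyhedron $\mathrm{Arc}(F)$. We regard the empty complex as $S^{-1}$.

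### What was known

Let
$$\mathcal S=\{(0,1,s):s\ge0\}\cup\{(0,2,0),(0,2,1),(0,3,0),(1,1,0),(1,1,1)\}.$$

**Penner's theorem** [P1]. *$\mathrm{Arc}(F)$ is a PL sphere if and only if $\tau\in\mathcal S$. It is a PL manifold other than a sphere exactly when $F$ is minimal of type $(0,2,2)$, $(0,3,1)$, $(1,2,0)$ or $(0,4,0)$.*

To my knowledge this is still the best result on the topology of these complexes. Penner asked what the four manifolds are [P1, §6]. He also posed the general problem of finding the topological types of arc complexes [P2, Problem 6]. For all remaining surfaces, his proof excludes a PL sphere by exhibiting a non-spherical link, which gives no information about global homology.

### What is new

Put
$$\mathcal T_5=\{(0,2,2),(1,1,2)\},\quad \mathcal T_7=\{(0,3,1),(1,2,0),(2,1,0)\},\quad \mathcal T_9=\{(0,4,0)\}.$$

**Theorem A (classification).** *The following are equivalent.*

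1. *$\mathrm{Arc}(F)$ and $\mathrm{Arc}(F')$ are homeomorphic.*
2. *They are PL homeomorphic.*
3. *$N(F)=N(F')$, and the two types are equal, or both lie in $\mathcal S$, or both in $\mathcal T_5$, or both in $\mathcal T_7$.*

Let $L_5=S^2\times S^3$ and $L_9=S^2\times S^7$, and let $L_7$ be the nontrivial linear $S^5$-bundle over $S^2$. Write $\Sigma$ for suspension.

**Theorem B (the exceptional complexes).** *If $\tau\in\mathcal T_k$, then $\mathrm{Arc}(F)$ is PL homeomorphic to $\Sigma^{N-k}L_k$. In particular, Penner's four manifolds are, in the order listed above,*
$$S^2\times S^3,\qquad L_7,\qquad L_7,\qquad S^2\times S^7 .$$

**Theorem C (the obstruction to sphericity).** *The reduced rational Betti numbers of $\mathrm{Arc}(F)$ in degrees $N$, $N-1$, $N-2$ are $1$, $0$, $\beta(\tau)$, where*
$$\beta(\tau)=(g+1)(2^{r-1}-1)2^s+\binom{s+1}2+\begin{cases}-\binom n2,&g=0,\\ 1-n,&g=1,\\ 1,&g=2,\\ 2,&g\ge3.\end{cases}$$
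*This number vanishes exactly on $\mathcal S$. Hence an arc complex with the homology of a sphere over any field is a PL sphere. Moreover, an arc complex that is a rational homology manifold is a sphere or one of the four manifolds above.*

From Penner's theorem we use only the positive assertions: types in $\mathcal S$ give PL spheres, and the four exceptional complexes are PL manifolds. We call a surface *spherical* if its type lies in $\mathcal S$.

## 2. Cutting and suspension

Let $V(F)$ be the space of positively weighted arc families modulo the pure mapping class group, including the empty family $0$. It is the open cone over $\mathrm{Arc}(F)$ and has dimension $d=N+1$. For minimal $F$ we also write $V(\tau)$.

The *pieces* of a point $x\in V(F)$ are the bordered surfaces $F_j$ obtained by cutting along its arcs.

**Lemma 1** (see [P1, §2]). *If $x$ has $k$ arcs, then $V(F)$ near $x$ is PL homeomorphic to $\mathbb R^k\times\prod_jV(F_j)$ near the origin. For $k\geq1$ the same holds in $\mathrm{Arc}(F)$, with $\mathbb R^{k-1}$ in place of $\mathbb R^k$.*

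*Proof.* A nearby family consists of the arcs of $x$, with perturbed weights, together with arcs of small weight in the pieces. A mapping class relating two such families preserves the set of arcs of $x$. It fixes each of these arcs, because the arc ends at a marked point are linearly ordered. It therefore comes from pure mapping classes of the pieces. ∎

The next lemma is proved in [P1, Lemma 8] under the hypothesis that $F$ is "inductive". In [P1, §6] Penner raises the question of removing this hypothesis. We use his band-splitting construction, applied to the cone.

**Lemma 2.** *If $F'$ is obtained from $F$ by adding a marked boundary point, there is a homogeneous PL homeomorphism $V(F')\cong V(F)\times\mathbb R$. Hence $\mathrm{Arc}(F')\cong\Sigma\,\mathrm{Arc}(F)$ in the PL category.*

*Proof.* Regard $F'$ as obtained by splitting a marked point $p$ into adjacent points $p_0,p_1$. Let $a_i$ be the arc cutting off the triangle with middle vertex $p_i$. The arcs $a_0$ and $a_1$ cross, and a family containing $a_i$ has no end at $p_i$.

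Collapse the new segment $p_0p_1$. Exactly $a_0$ and $a_1$ become inessential. Discarding them and adding the weights of parallel arcs gives a family $w$ on $F$. Put
$$t=(\text{total weight of surviving ends at }p_0)+\mathrm{wt}(a_1)-\mathrm{wt}(a_0).$$
The map to $(w,t)$ is equivariant and linear on each cone.

To invert it, represent $w$ by bands, and let $m$ be their total width at $p$.

- If $0\le t\le m$, send the first $t$ units of width to $p_0$ and the rest to $p_1$.
- If $t>m$, send everything to $p_0$ and add $a_1$ with weight $t-m$.
- If $t<0$, send everything to $p_1$ and add $a_0$ with weight $-t$.

So the map is a PL homeomorphism of cones, and the links of the two apexes are PL homeomorphic. ∎

Thus $V(F)\cong V(\tau)\times\mathbb R^{\delta-r}$ for $\tau\ne(0,1,0)$. The subspace $\{0\}\times\mathbb R^{\delta-r}$ consists of the families that only cut off polygons, that is, those having a piece of type $\tau$. Here and below, polygons are unpunctured.

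Define the *size* of $F$ to be
$$\nu(F)=[g,b,s],\qquad b=g+r-1 .$$
Sizes are written in square brackets and ordered coordinatewise. Inspection of $\mathcal S$ shows that $F$ is non-spherical exactly when its size is at least one of
$$[0,1,2],\quad[0,2,1],\quad[1,2,0],\quad[0,3,0].\tag{1}$$
These are the sizes of Penner's four surfaces.

**Lemma 3.**

(a) *The pieces of any family satisfy $\sum_j\nu(F_j)\le\nu(F)$.*

(b) *If $\sigma$ is a non-spherical type with $\nu(\sigma)\le\nu(F)$, some family has one piece of type $\sigma$ and no other non-spherical piece.*

(c) *Let $F$ be minimal with $g\ge1$, and put $\tau^-=(g-1,r+1,s)$. The points of $\mathrm{Arc}(F)$ having a piece of type $\tau^-$ form $r$ disjoint circles. Along them, $\mathrm{Arc}(F)$ is locally $\mathbb R\times V(\tau^-)$.*

*Proof.* Cutting along a nonseparating arc with both ends on one boundary circle subtracts $[1,0,0]$ from the size. Cutting along an arc between different circles subtracts $[0,1,0]$. A separating arc splits the size additively. This proves (a).

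For (b), first lower $g$, then lower $b$, and then cut off once-punctured monogons.

For (c), consider a family with a piece of type $\tau^-$. By (a), its other pieces are polygons. None of its arcs joins different circles, since that lowers $b$. None separates, since it would have to cut off a polygon, which is impossible in a minimal surface. So all its arcs are nonseparating loops. By (a), every nonempty subfamily also has a piece of type $\tau^-$.

The set in question is therefore a subcomplex. By Lemmas 1 and 2 and a dimension count, it is locally $\mathbb R\times\{0\}\subset\mathbb R\times V(\tau^-)$. Its vertices are the $r$ classes of nonseparating loops, one for each boundary circle. After cutting along such a loop, any arc cutting off a polygon is based on the same circle of $F$. So different vertices lie in different components. ∎

## 3. Arc complexes and stable curves

In this section $F$ is minimal and $2g-2+n>0$.

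Let $E$ be the coarse moduli space of stable curves $(C,p_1,\dots,p_r,q_1,\dots,q_s)$ of genus $g$, equipped with tangent vectors $v_i\in T_{p_i}C$, which may vanish. It is an orbifold vector bundle of rank $r$ over $\overline M_{g,n}$, and it has real dimension $d$.

Call $p_i$ *active* if $v_i\ne0$. Call a component of $C$ *active* if it contains an active point, and *passive* otherwise.

The *shadow* of a point of $E$ is obtained by collapsing each connected component of the passive subcurve to a point. We retain:

- the complex structure on the normalized active components;
- the images of all marked points, and the nonzero $v_i$;
- the arithmetic genus of each collapsed subcurve.

Apart from the vectors, shadows are Looijenga's minimal pointed curves [L, §3].

A point of a shadow is *special* if it is singular, is the image of a collapsed subcurve, or carries a marking other than an active $p_i$. Suppose it has genus $h$ and $e$ branches, and carries $u$ of the $p_i$ and $t$ of the $q_j$. Its *type* is then $(h,e+u,t)$.

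**Proposition 4.** *There is a continuous proper surjection $\Phi:E\to V(F)$, commuting with positive scaling. Two points have the same image if and only if their shadows are isomorphic. The pieces of $\Phi(x)$ other than polygons correspond to the special points of the shadow of $x$, with the same types.*

Without tangent directions, this is due to Bowditch–Epstein, Kontsevich and Looijenga [BE, Ko, L]. The use of tangent directions as base points also appears in [Ko]. We derive the version we need.

*Proof.* **The input.** Take a complete hyperbolic surface of finite area. Choose horocycles of lengths $\ell_i\ge0$, not all zero, at its cusps, where length zero means no horocycle. The *spine* is the set of points having at least two shortest paths to the union of the horocycles.

Each edge of the spine is dual to an arc between cusps. The edge projects to two horocyclic intervals of equal length, and this length is the weight of the arc.

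The Bowditch–Epstein theorem ([BE]; see also [ACG, Ch. XVIII]) says that this construction is an equivariant bijection from Teichmüller space times the set of vectors $(\ell_i)$ onto the weighted arc systems whose complementary regions are discs or once-punctured discs. The construction is homogeneous in $(\ell_i)$, so we may take the horocycles small and disjoint.

**Definition of $\Phi$.** Give $C$, minus its nodes and marked points, its hyperbolic metric. Near $p_i$ there is a coordinate $z_i$, unique up to rotation, in which the metric is $|dz_i|/(|z_i|\,|\log|z_i||)$. Put $\ell_i=|dz_i(v_i)|$, and assign length zero to all other cusps. When $v_i\ne0$, its direction determines a base point on the horocycle.

Remove the horoballs at the active $p_i$ and small discs at the other $p_i$, choosing arbitrary base points on the latter. Replace the nodes by annuli. The result is a copy of $F$. We regard the complement of the base point in each boundary circle as a thickened marked point, as in the window model of [P1, Appendix B].

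For all but finitely many points $y$ of the horocycles, follow the normal geodesic from $y$ to the spine and return along the other shortest path. This gives an essential arc of $F$. Give each isotopy class of arcs half the measure of the set of $y$ producing it. This defines $\Phi(x)$. Its total weight is $\frac12\sum\ell_i$. The choices made affect it only by a pure mapping class.

**Continuity.** Let $x_m\to x$. Convergence of stable curves gives convergence of the hyperbolic metrics away from the nodes, and of the cusp coordinates [W]. So the $\ell_i$ converge, as do the base points at the active points of $x$. This proves continuity when all $v_i$ vanish at $x$.

Otherwise, take $y$ on a horocycle of $x$, outside a finite set. Its geodesic meets the spine transversely, at a point with exactly two shortest paths, and neither path ends at a base point. All other competing geodesics are longer by a definite amount. On $x_m$, paths that cross a pinching collar, or that reach a horocycle with $\ell_i\to0$, have lengths tending to infinity.

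Hence for large $m$ the point corresponding to $y$ produces the same class of arc on $x_m$. Since the total weights converge, the weights of the arcs of $\Phi(x)$ converge, and the total weight of all other arcs tends to zero. Thus $\Phi(x_m)\to\Phi(x)$.

The set $\{\sum\ell_i\le1\}$ is compact, so $\Phi$ is proper.

**Fibres and surjectivity.** Given a nonempty weighted family, take a regular neighbourhood of its arcs and of the boundary circles they meet. Add the complementary polygons, and cap the remaining new boundary curves with punctured discs. Up to pure mapping classes, the family is equivalent to two sets of data:

1. the weighted arc systems, with base points, on these capped surfaces;
2. the genera and labels of the other pieces, and the caps to which each piece is attached.

By the Bowditch–Epstein theorem, the first is equivalent to the normalized active components with their distinguished points and nonzero vectors. The second is the remaining information in the shadow.

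All such data occur. Realize an annulus by a node or a passive $p_i$, a once-punctured disc by a point $q_j$, and any other non-polygonal piece by a smooth passive component. ∎

We will also use families with worse singularities. A cusp $y^2=x^3$ or a tacnode $y^2=x^4$ is counted as a collapsed subcurve of genus one.

**Lemma 5.** *Consider a flat projective family of connected reduced curves of arithmetic genus $g$ over an irreducible variety $B$, with sections $p_i,q_j$ and tangent vectors $v_i$ depending algebraically on $B$. Suppose the general fibre is smooth with distinct marked points. Suppose that in every fibre:*

- *the singularities are nodes, cusps or tacnodes;*
- *each $p_i$ is a smooth point distinct from the other marked points;*
- *every component, minus its singular and marked points, is hyperbolic.*

*Then taking shadows defines a continuous map $B\to V(F)$.*

*Proof.* Apply stable reduction along a curve germ in $B$ whose generic fibre is smooth with distinct marked points. After base change, this inserts connected subcurves at the singular points and at the points where markings collide.

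The genus of an inserted subcurve is that of the Milnor fibre. It is zero at a smooth point or node, and one at a cusp or tacnode. By hyperbolicity no original component is contracted, and nothing changes near the $p_i$. So the germ lifts to $E$, and its limit has the shadow of the special fibre.

Let $\widetilde B\subset B\times E$ be the closure of the graph of the rational classifying map. By the valuative criterion, $\widetilde B\to B$ is proper and surjective. Every point of $\widetilde B$ is a limit along a germ as above. So $\Phi$ is constant on the fibres of $\widetilde B\to B$, and it descends continuously to $B$. ∎

## 4. Proof of Theorem C

Coefficients in this section are rational. Write $\overline H_*$ for Borel–Moore homology, so that $\overline H_k(V(F))=\widetilde H_{k-1}(\mathrm{Arc}(F))$.

If $3g-3+n\le0$, then $F$ is spherical and the formula gives zero. So assume $3g-3+n>0$. By Lemma 2 we may assume that $F$ is minimal.

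**Step 1: reduction to an open subset of $E$.** Let $Z\subset V(F)$ be the set of points having a piece of type $(h,k,t)$ with $3h-3+k+t>0$. Put $Y=\Phi^{-1}(Z)$.

Such a piece corresponds to a passive subcurve with $e$ attaching nodes and $u$ vanishing vectors, where $e+u=k$. Thus $Y$ is a finite union of closed subvarieties, each having the corresponding $k$ as its complex codimension.

The cone of such a piece has dimension at least $6h-6+4k+2t\ge4$. By Lemma 1, $Z$ has real codimension at least four.

Outside $Y$, every collapsed subcurve is a three-pointed sphere, so the shadow determines the point of $E$. Hence $\Phi$ restricts to a homeomorphism $E-Y\to V(F)-Z$. Since $E$ is a complex orbifold, Poincaré duality gives
$$\overline H_{d-j}(V(F))\cong H^j(E-Y),\qquad j=0,1,2.\tag{2}$$

Let $D_{h,I}\subset\overline M_{g,n}$ be the boundary divisor of curves with a *tail* of genus $h$ carrying exactly the markings $I$. Call the divisor and the tail *bad* if $I\subset\{q_1,\dots,q_s\}$ and $(h,|I|)\ne(0,2)$. Let $\mathcal D$ be the union of the bad divisors, and put $M'=M'(\tau)=\overline M_{g,n}-\mathcal D$.

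The divisorial components of $Y$ are those with $k=1$. They are the preimages of the bad divisors and, if $r=1$, the zero section. Removing subvarieties of complex codimension at least two does not affect $H^j$ for $j\le2$. So in (2) we may replace $E-Y$ by $E|_{M'}$ if $r\ge2$, and by $E|_{M'}$ minus its zero section if $r=1$.

**Step 2: the cohomology of $M'$.** We use the following results of Arbarello–Cornalba [AC], and of Keel and Kapranov in genus zero [Ke, Ka]. One has $H^1(\overline M_{g,n})=0$, and $H^2(\overline M_{g,n})$ has the following basis:

- for $g\ge3$: the boundary divisors, $\psi_1,\dots,\psi_n$ and $\kappa_1$;
- for $g=2$: the boundary divisors and $\psi_1,\dots,\psi_n$;
- for $g=1$: the boundary divisors;
- for $g=0$: $\psi_1$ and the $D_{0,I}$ with $p_1\notin I$ and $3\le|I|\le n-2$.

In genus one, the irreducible boundary divisor has nonzero coefficient in $\psi_1$. So in every genus, $\psi_1$ and the bad divisors are linearly independent.

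Let $m=\dim_{\mathbb R}\overline M_{g,n}$. There is an exact sequence
$$0\to H^1(M')\to\overline H_{m-2}(\mathcal D)\to H^2(\overline M_{g,n})\to H^2(M')\to\overline H_{m-3}(\mathcal D).$$
Independence gives $H^1(M')=0$. This holds for every stable type, including the case where $M'$ is a point.

We claim that $\overline H_{m-3}(\mathcal D)=0$. Order the bad divisors so that $2h+|I|$ is nondecreasing. Let $D^\circ_{h,I}$ be $D_{h,I}$ minus the earlier ones. Glue together a pair of curves from
$$M'(h,1,|I|)\times M'(g-h,r+1,s-|I|),$$
where the gluing point counts as one of the $p$'s on each side. Every other bad tail of the glued curve strictly contains the given tail, and so has larger $2h+|I|$.

Gluing therefore identifies this product with a dense Zariski open subset of $D^\circ_{h,I}$. Its complement has real dimension at most $m-4$. So $\overline H_{m-3}(D^\circ_{h,I})$ injects into $H^1$ of the product, which is zero. Adding the divisors one at a time proves the claim.

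Thus $H^2(M')$ is $H^2(\overline M_{g,n})$ modulo the bad divisors. If $r=1$, the Gysin sequence shows that removing the zero section keeps $H^1=0$ and divides $H^2$ by the nonzero class $\psi_1$. By (2), the Betti numbers in degrees $N$ and $N-1$ are $1$ and $0$, and the one in degree $N-2$ is
$$\dim H^2(\overline M_{g,n})-\#\{\text{bad divisors}\}-\mathbf 1_{r=1}.$$

**Step 3: counting.** Put $\mu=(g+1)(2^{r-1}-1)2^s$. The boundary divisors that are not bad are:

- the irreducible divisor, if $g\ge1$;
- the $\binom s2$ divisors $D_{0,\{q_i,q_j\}}$;
- the divisors with some $p_i$ on each side.

If $r\ge2$, there are $\mu-r$ of the last kind, since the $r$ splittings $(0,\{p_i\})$ are unstable. If $r=1$, there are none, and $\mu-r=-1$ accounts for the term $-\mathbf 1_{r=1}$.

The dimension of $H^2(\overline M_{g,n})$ minus the total number of boundary divisors is $n-\binom n2$, $0$, $n$, $n+1$ for $g=0$, $g=1$, $g=2$, $g\ge3$ respectively. Adding $\mathbf 1_{g\ge1}+\binom s2+\mu-r$ gives $\beta(\tau)$.

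**Step 4: consequences.** Put
$$f(k)=\sum_{j\ge3}\binom kj,\qquad \varphi(k)=f(k+1)-f(k)=\sum_{j\ge2}\binom kj .$$
The formula gives
$$\beta(0,r,s)=f(n-1)-f(s),\qquad \beta(1,r,s)=(2^r-2)2^s+\binom s2+1-r .$$
If $r\ge2$, then $\beta\ge4$ when $g\ge2$, when $g=1$ and $r\ge3$, and when $g=0$ and $n\ge5$. Evaluating the other cases gives the complete list of small values.

| $\beta$ | types |
|---|---|
| 0 | $\mathcal S$ |
| 1 | $\mathcal T_5\cup\mathcal T_7\cup\mathcal T_9$ |
| 2 | $(2,1,1)$, and $(g,1,0)$ for $g\ge3$ |
| 3 | $(1,1,3)$, $(1,2,1)$, and $(g,1,1)$ for $g\ge3$ |

The assertion about arbitrary fields follows from universal coefficients.

For $x\in V=V(F)$, define the topological invariant
$$\beta(x)=\dim H_{d-2}(V,V-x).$$
Lemma 1 and the Künneth formula give
$$\beta(x)=\sum_j\beta(F_j),\tag{3}$$
where the sum runs over the pieces of $x$.

Suppose $F$ is non-spherical and is not one of Penner's four surfaces. Then some nonempty family has a non-spherical piece: cut off a triangle if $F$ is not minimal, and otherwise use Lemma 3(b). By (3), $\mathrm{Arc}(F)$ is not a rational homology manifold. ∎

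## 5. Proof of Theorem B

By Lemma 2 we may assume that $F$ is minimal. Write $X=\mathrm{Arc}(F)$ and $V=V(F)$. The polynomial normal forms used below are classical.

### 5.1. The four manifolds

An oriented real vector bundle of rank at least three over $S^2$ is determined by its rank and $w_2$. For a complex bundle, $w_2$ is the degree modulo two.

**Genus zero, $n=4$.** If some $v_i$ is nonzero, only three-pointed spheres are collapsed. So $\Phi$ is injective off the zero section. Each $\psi_i$ has degree one on $\overline M_{0,4}=\mathbb P^1$. Hence $X$ is the sphere bundle of $\mathcal O(-1)^{\oplus r}$. For $r=2,3,4$ this is $L_5,L_7,L_9$ respectively.

**Type $(1,2,0)$.** Consider the curves
$$y^2=x^4+a_2x^2+a_3x+a_4,\qquad (a_2,a_3,a_4)\ne0 .$$
Let $p_1,p_2$ be the points at infinity where $y/x^2=1$ and $y/x^2=-1$. Put $v_i=u_i\,\partial/\partial(1/x)$. Lemma 5 gives a continuous map
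$$(\mathbb C^3-0)\times(\mathbb C^2-0)\to V-0 .$$

A stable two-pointed curve of genus one is smooth, is irreducible and nodal, consists of two lines meeting twice, or has a genus-one tail. In the last case replace the tail by a cusp. The resulting curve, with its vectors, is equivalent to the shadow.

The pencil $|p_1+p_2|$ puts this curve in the displayed form. The four cases correspond to the root multiplicities $1111$, $211$, $22$, $31$. The normal form is unique up to
$$\lambda\cdot(a_2,a_3,a_4,u_1,u_2)=(\lambda^2a_2,\lambda^3a_3,\lambda^4a_4,\lambda^{-1}u_1,\lambda^{-1}u_2),\qquad\lambda\in\mathbb C^*.$$

We obtain a continuous bijection $(S^5\times S^3)/S^1\to X$, which is a homeomorphism by compactness. The source is the sphere bundle of a rank-three complex bundle over $S^2$ of degree $\pm(2+3+4)$. This degree is odd, so $X\cong L_7$.

**PL structures.** All four complexes are PL manifolds. Both $L_7$ and $L_9$ have $H^3(\,\cdot\,;\mathbb Z/2)=0$, so their PL structures are unique [KS].

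A PL $5$-manifold has a compatible smooth structure. By Smale [S], a closed simply connected spin $5$-manifold with $H_2=\mathbb Z$ is diffeomorphic to $S^2\times S^3$. So all four identifications hold in the PL category.

### 5.2. Recognizing a double suspension

The remaining types are $(1,1,2)$ and $(2,1,0)$. By (1), the only non-spherical piece that a nonempty family can have is of type $(0,2,2)$ or $(1,2,0)$ respectively.

By Lemma 3(c), $X$ is therefore a PL manifold away from one circle $S$. Along $S$ it is locally $\mathbb R\times cL$. Here $cL$ denotes the cone on $L$, and $L=L_5$ or $L_7$ respectively.

**Lemma 6.** *Suppose that $X-S$ is simply connected, and that the inclusion of a normal link $L\to X-S$ is an isomorphism on integral homology. Then $X$ is PL homeomorphic to $\Sigma^2L$.*

*Proof.* A derived regular neighbourhood of $S$ is a cyclic chain of dual cones. Each is a copy of $I\times cL$, and consecutive cones meet in an end $cL$. Let $K$ be one of them, and let $K'\cong I\times cL$ be the union of the others.

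The closure $P$ of the complement of the neighbourhood is a compact PL manifold of dimension seven or nine. It is homotopy equivalent to $X-S$. Its boundary is the union of $P\cap K$ and $P\cap K'$, both copies of $I\times L$. Both include into $P$ as homotopy equivalences of simply connected spaces.

By the relative PL h-cobordism theorem [RS, Ch. 6], $P$ is a collar on $P\cap K'$. Hence $K'\cup P\cong I\times cL$. Under this identification, its intersection with $K$ is
$$(\partial I\times cL)\cup(I\times L)\cong\Sigma L .$$
Now $I\times cL$ is a cone on this subspace. So $X$ is the union of two cones on $\Sigma L$ along their bases. ∎

In both cases we will show that $H_*(X-S)$ is abstractly isomorphic to $H_*(L)$, and that $H_*(L)\to H_*(X-S)$ is onto. This suffices, because a surjection between isomorphic finitely generated abelian groups is an isomorphism.

### 5.3. Type $(1,1,2)$

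A shadow with $v_1\ne0$ amounts to a Weierstrass cubic $y^2=x^3+Ax+B$ with two affine points $(x_j,y_j)$. These points may coincide or be singular. The point $p_1$ is at infinity, and requiring $v_1$ to be dual to $dx/y$ makes the equation unique. Only the case where all six coordinates vanish is excluded.

Eliminating $B$ gives
$$(y_1-y_2)(y_1+y_2)=(x_1-x_2)(x_1^2+x_1x_2+x_2^2+A).$$
Use $x_1+x_2$ and the four displayed factors as coordinates. The parameter space, with its origin restored, becomes $\mathbb C\times\{z_1z_2=z_3z_4\}$. The link of this quadric cone is $S^2\times S^3$.

By Lemma 5, the map from the punctured parameter space to $V-0$ is a continuous bijection. It intertwines a scaling action having positive weights with the scaling of $V$. Therefore $X$ is homeomorphic to the join $S^1*L_5$. The circle $S^1$ corresponds to the non-manifold set $S$.

Thus $X-S\simeq L_5$. A point of $S$ has arbitrarily small neighbourhoods $U$ for which $U-S\to X-S$ is a homotopy equivalence. Choosing such a $U$ inside a PL product neighbourhood shows that the normal link surjects on homology. Lemma 6 applies.

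### 5.4. Type $(2,1,0)$

Let $U\subset V-0$ be the part lying over $X-S$. It is a $10$-manifold homotopy equivalent to $X-S$.

The special points of its shadows have types $(0,2,0)$, $(1,1,0)$ or $(0,3,0)$. Replace these by a node, a cusp, or a line meeting the three branches, respectively. We obtain the irreducible curves of arithmetic genus two with at worst nodes and cusps, together with the union of two lines meeting three times. Via their canonical maps, these are exactly the double covers of $\mathbb P^1$ branched over a degree-six divisor with all multiplicities at most three.

Place $p_1$ over infinity. According as $p_1$ is unramified or ramified, there is a unique normal form
$$y^2=x^6+a_2x^4+\dots+a_6,\qquad (y/x^3)(p_1)=1,\qquad v_1=\partial/\partial(1/x),$$
or
$$y^2=x^5+a_2x^3+\dots+a_5,\qquad v_1=\partial/\partial(x^2/y).$$
The excluded polynomials form the closed sets
$$Z_6=\{(x-t)^4(x^2+4tx+e)\}\subset\mathbb C^5,\qquad Z_5=\{(x-t)^4(x+4t)\}\subset\mathbb C^4.$$
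These are homeomorphic to $\mathbb C^2$ and $\mathbb C$ respectively. As a set,
$$U=(\mathbb C^5-Z_6)\sqcup(\mathbb C^4-Z_5).$$

By Lemma 5 and invariance of domain, the first part embeds as an open subset.

Lemma 5 also applies to all centred monic quintics other than $x^5$. The resulting map $\mathbb C^4-0\to V-0$ is equivariant for scaling, with compact orbit spaces, and so is proper. The preimage of $U$ is $\mathbb C^4-Z_5$, because a tacnode has type $(1,2,0)$. So the second part embeds as a closed subset.

The open part is simply connected, and its complement has codimension two. Hence $U$ is simply connected.

The compactly supported integral cohomology of the open part is $\mathbb Z$ in degrees $5$ and $10$. That of the closed part is $\mathbb Z$ in degrees $3$ and $8$. All other groups vanish, so the connecting maps vanish. By Poincaré duality, $H_j(X-S)=\mathbb Z$ for $j=0,2,5,7$, and it is zero otherwise. This is also the homology of $L=L_7$.

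It remains to prove surjectivity. Let $P$ be the $9$-manifold from the proof of Lemma 6. Its boundary is an $L$-bundle over a circle. By the Wang sequence, $H_j(L)\to H_j(\partial P)$ is onto for $j=2,5,7$. By duality, $H_j(P,\partial P)$ is $\mathbb Z$ for $j=2,4,7,9$ and zero otherwise. Now use the exact sequence of the pair $(P,\partial P)$.

- **Degree 5.** Since $H_5(P,\partial P)=0$, the map $H_5(L)\to H_5(P)$ is onto, and hence bijective. So the monodromy acts trivially on $H_5(L)$, and $H_6(\partial P)=\mathbb Z$.
- **Degrees 2 and 7.** For $j=2,7$, the map $H_j(P,\partial P)\to H_{j-1}(\partial P)$ is onto, because $H_{j-1}(P)=0$. Both groups are $\mathbb Z$, so the map is injective. Hence $H_j(\partial P)\to H_j(P)$ is onto.

Lemma 6 applies, and Theorem B is proved. ∎

## 6. Proof of Theorem A

Condition 3 implies condition 2 by Penner's theorem, Lemma 2 and Theorem B. Condition 2 clearly implies condition 1.

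For the remaining implication, the homeomorphism type of $\mathrm{Arc}(F)$ determines $N$ and $\beta(\tau)$. If $\beta(\tau)=0$, then $\tau\in\mathcal S$. If $\beta(\tau)=1$, then $\tau\in\mathcal T_k$ for some $k$. The first nonzero reduced homology group then lies in degree $N-k+2$, which determines $k$.

Assume from now on that $\beta(\tau)\ge2$. We recover the size $[g,b,s]$, and hence $\tau$, from the topological space $V=V(F)$.

By (3), a point with $\beta(x)=1$ has exactly one non-spherical piece. The type of this piece lies in some $\mathcal T_k$, and by Theorem B the local homology at $x$ determines $k$. Let $\Omega_k$ be the closure of the set of such points with a given $k$. These sets are topological invariants of $V$. By Lemmas 1 and 3:

- $x\in\Omega_5$ if and only if some piece has size at least $[0,1,2]$;
- $x\in\Omega_7$ if and only if some piece has size at least $[0,2,1]$ or at least $[1,2,0]$;
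- $x\in\Omega_9$ if and only if some piece has size at least $[0,3,0]$.

**Step 1: recovering $b$.** Outside $\Omega_5\cup\Omega_7$, the non-spherical pieces have sizes $[0,b_j,0]$ with $\sum b_j\le b$. Each contributes $f(b_j)$ to $\beta(x)$. The function $f$ is superadditive, so Lemma 3 gives
$$\max\{\beta(x):x\notin\Omega_5\cup\Omega_7\}=f(b).$$
If this maximum is positive, it determines $b$. Otherwise $b\in\{1,2\}$, and $b=2$ exactly when $\Omega_7\ne\emptyset$.

**Step 2: recovering $\max(s,1)$.** Outside $\Omega_7\cup\Omega_9$, the non-spherical pieces have types $(0,2,t)$ or $(1,1,t)$. They contribute $\varphi(t)$ or $\binom t2\le\varphi(t)$ respectively. The function $\varphi$ is superadditive and $b\ge1$, so
$$\max\{\beta(x):x\notin\Omega_7\cup\Omega_9\}=\varphi(s).$$
This determines $\max(s,1)$.

**Step 3: deciding whether $gs>0$.** We claim that $gs>0$ exactly when some point with $\beta(x)=3$ lies outside the closure of $\{\beta=2\}$.

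A point with at least two non-spherical pieces lies in that closure. Indeed, add arcs of small weight that cut two of these pieces down to sizes in (1) and make all other pieces spherical. So a point as in the claim has a single non-spherical piece, with $\beta=3$. By the table, this piece has positive genus and a puncture. Hence $gs>0$.

Conversely, suppose $gs>0$. Since $\beta(\tau)\ge2$, the size of $F$ is at least $[1,2,1]$ or at least $[1,1,3]$. Choose $x$ whose only non-spherical piece has that size. Then $\beta(x)=3$. By (1) and Lemma 3(a), nearby points have at most one non-spherical piece, and its genus is at most one. By the table, none of them has $\beta=2$. This proves the claim.

**Step 4: recovering $g$ and $s$, with one exception.** Fix $b$ and $s$, and write $\beta_g$ for the value of $\beta$ at size $[g,b,s]$. For $1\le g<b$, Theorem C gives
$$\beta_g-\beta_{g+1}=2^s\bigl(g\,2^{b-g-1}+1\bigr)-\begin{cases}b+s,&g=1,\\1,&g=2,\\0,&g\ge3.\end{cases}\tag{4}$$
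This difference is positive, except that it vanishes when $g=1$, $s=0$ and $b\in\{2,3\}$.

If $gs>0$, then Step 2 gives $s$, and (4) shows that $\beta(\tau)$ determines $g$. If $gs=0$ and $s\ge2$, then $g=0$.

The remaining possibilities are $[0,b,0]$, $[0,b,1]$, and $[g,b,0]$ with $g\ge1$. Here $b\ge3$, because $\beta(\tau)\ge2$.

The first possibility is the only one with $\Omega_7=\emptyset$. The second has $\beta=f(b+1)$. By (4), the third has $\beta\le\beta_1=\varphi(b)$, and $\varphi(b)<f(b+1)$ because $f(b)>0$. Within the third case, (4) shows that $\beta(\tau)$ determines $g$, except for the pair $[1,3,0]$ and $[2,3,0]$.

**Step 5: the last pair.** These sizes correspond to the types $(1,3,0)$ and $(2,2,0)$, both with $\beta=4$. In either case a point has at most one non-spherical piece. It satisfies $\beta(x)=4$ exactly when that piece has one of these two types.

Write $V=V(\tau)\times\mathbb R^{\delta-r}$. For $\tau=(1,3,0)$, the set $\{\beta=4\}$ is $\{0\}\times\mathbb R^{\delta-r}$, which is a manifold. For $\tau=(2,2,0)$, Lemma 3(c) shows that it is
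$$(\text{the open cone on two disjoint circles})\times\mathbb R^{\delta-r},$$
which is not a manifold. This distinguishes the last pair and completes the proof. ∎
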